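\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{{\bf C}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bS}{{\bf S}}
\newcommand{\eG}{{\mathfrak G}}
\newcommand{\eH}{{\mathfrak H}}
\newcommand{\eN}{{\mathfrak N}}
\newcommand{\eP}{{\mathfrak P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sq}{\operatorname{sq}_-}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nudel$'$man's problem by one wandering vector]
{Nudel$'$man's Problem in the Generalized Schur Class:
A Proof by One Wandering Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A57, 30E05. Secondary 47B50}

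\begin{abstract}
  The existence criterion of Alpay, Constantinescu, Dijksma, and
  Rovnyak for the indefinite Nudel$'$man problem is given a short
  direct proof.  A dimension count and an orthogonal projection yield
  a pair of $H^2$ functions, an inner-outer factorization turns this
  pair into an approximate solution, and a normal family supplies an
  exact one.  No lifting theorem or fixed point theorem is used.  One
  of the three original hypotheses is dropped, and the proof covers
  data for which a boundedness claim in the original argument fails.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of the Main Theorem of
Alpay, Constantinescu, Dijksma, and Rovnyak \cite{ACDR}.  That theorem
concerns the equation
\[
  f(A)c=B(A)b,
\]
in which an operator $A$ and vectors $b,c$ are given, and the unknowns
are a Schur function $f$ and a Blaschke product $B$ of
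degree~$\kappa$.  It says that a solution exists precisely when a
certain Hermitian form has at most $\kappa$ negative squares.  The
problem goes back to Nudel$'$man \cite{N}, and the case $\kappa=0$ is
due to Rosenblum and Rovnyak \cite[Chapter~2]{RR}.

The argument in \cite{ACDR} builds an operator $X_0$ from the data,
asserts that it is bounded, and applies the almost-commutant lifting
theorem of Ball and Helton \cite{BH}.  However, $X_0$ can be unbounded,
as an example in Section~\ref{S:main} shows.  A corrigendum
\cite{corr} was followed by a revised paper \cite{ADR}, in which some
theorems of \cite{ACDR} are withdrawn and posed as open problems.  As
we recall it, the revision retains the Main Theorem by making
boundedness a hypothesis.  We have not been able to check its wording,
and nothing below depends on it.  We know of no earlier complete proof
under the original hypotheses.

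Our proof works with the closure of the graph of $X_0$ and never asks
whether this is the graph of an operator.  After a small perturbation
of the metric, we write down one negative wandering vector $(p,q)$
orthogonal to it.  The inner factor of $q$ is $B$, and $f$ is $p$
divided by the outer factor.  No interpolation theorem is assumed, not
even the case $\kappa=0$.

Several ideas are borrowed.  The closest work is \cite{BH}, where
interpolation is expressed through invariant subspaces in an indefinite
metric, and a wandering subspace is used to represent such a subspace
in Beurling-Lax form.  That a wandering vector has constant length on
the circle is the familiar step in the proof of Beurling's theorem
\cite{H}.  Bounding the degree of an inner factor by constructing test
vectors from it is modeled on the treatment of Schmidt pairs by
Adamyan, Arov, and Kre{\u\i}n \cite{AAK}.  Perturbation to a
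nondegenerate case is also a standard device.  The saving here is that
a single vector, found by counting dimensions, is enough.  We need not
determine the wandering subspace, show that it generates anything, or
construct an invariant maximal negative subspace.  Other approaches to
related problems include the following.
\smallskip

\noindent Commutant lifting with finite defect: \cite{AADM}

\noindent Fixed point methods: \cite{TV}

\noindent Kre{\u\i}n space geometry: \cite{BF}

\noindent Linear fractional descriptions of solutions: \cite{DD}
\smallskip

Section~\ref{S:main} states the Main Theorem, and
Section~\ref{S:boundary} applies it to boundary data.  The proof
occupies Section~\ref{S:proof}, which does not depend on
Section~\ref{S:boundary}.

\section{Main Theorem}\label{S:main}

Given a Hermitian sesquilinear form $\cF$ on a complex vector space,
call a subspace {\bf negative} if $\cF(x,x)<0$ for each of its nonzero
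vectors~$x$.  The number $\sq\cF$ of {\bf negative squares} is the
supremum of the dimensions of the negative subspaces.  Equivalently, it
is the supremum of the numbers of negative eigenvalues of the Gram
matrices of~$\cF$.

The {\bf Schur class} $\bS_0$ consists of the holomorphic functions on
the unit disk $\bD$ with modulus at most one.  A {\bf Blaschke product
of degree $\kappa$} is a function
\begin{equation}\label{eq:blaschke}
  B(z)=\gamma\prod_{j=1}^{\kappa}\frac{z-a_j}{1-\bar a_jz},
  \qquad |\gamma|=1,\quad a_1,\dots,a_\kappa\in\bD .
\end{equation}
By the Kre{\u\i}n-Langer theorem \cite{KL}, the {\bf generalized Schur
class} $\bS_\kappa$ is the set of quotients $f/B$, where $f\in\bS_0$
and $B$ is a Blaschke product of degree $\kappa$ having no zero in
common with~$f$.  The reader may take this as the definition.

The {\bf data} $(A,b,c)$ consist of a linear operator $A$ on a complex
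vector space $\cV$ and two vectors $b,c\in\cV$.  We denote by $(x,x')$
the pairing of $\cV$ with its algebraic dual $\cV'$, and by $A'$ the
dual operator.

\begin{definition}\label{D:adm}
  A linear subspace $\cD$ of $\cV'$ is {\bf admissible} if
  \begin{enumerate}
  \item[(i)] $A'\cD\subseteq\cD$, and
  \item[(ii)] for each $x'\in\cD$, the sequences
    $\{(A^jc,x')\}_{j\ge0}$ and $\{(A^jb,x')\}_{j\ge0}$ are square
    summable.
  \end{enumerate}
  Relative to such a subspace, and for $f=\sum f_jz^j$ and
  $B=\sum B_jz^j$ in the Hardy space $H^2$, the equation
  $f(A)c=B(A)b$ stands for
  \begin{equation}\label{eq:nud}
    \sum_{j=0}^\infty f_j\,(A^jc,x')=\sum_{j=0}^\infty B_j\,(A^jb,x'),
    \qquad x'\in\cD .
  \end{equation}
\end{definition}

\begin{maintheorem}
  Suppose that $\cD$ is admissible for $(A,b,c)$, and put
  \[
    \cF(x',y')=\sum_{j=0}^\infty
    \Big[(A^jc,x')\overline{(A^jc,y')}-(A^jb,x')\overline{(A^jb,y')}\Big],
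    \qquad x',y'\in\cD .
  \]
  For every integer $\kappa\ge0$ the following hold.
  \begin{enumerate}
  \item[(1)] If $\sq\cF\le\kappa$, then $f(A)c=B(A)b$ for some
    $f\in\bS_0$ and some Blaschke product $B$ of degree~$\kappa$.
  \item[(2)] If such $f$ and $B$ exist, then $\sq\cF\le\kappa$.
  \end{enumerate}
\end{maintheorem}

This contains the Main Theorem of \cite{ACDR}, which has a further
hypothesis:
\begin{enumerate}
\item[(iii)] a functional in $\cD$ that vanishes on all $A^jc$ also
  vanishes on all $A^jb$.
\end{enumerate}
Its purpose there is to make
$X_0\colon\sum(A^jc,x')z^j\mapsto\sum(A^jb,x')z^j$ well defined.  We do
not use it.
\medskip

\noindent{\bf Example.}  Let $\cV$ be the space of all functions on
$\bD\setminus\{0\}$, let $A$ be multiplication by $z$, and take $c=1$
and $b=1/z$.  Let $\cD$ be spanned by the point evaluations $\delta_a$,
$0<|a|<1$.  Conditions (i) and (ii) are clear, and (iii) holds because
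Vandermonde matrices with distinct nodes are invertible.  Since
$\cF(\delta_a,\delta_\zeta)=-1/(a\bar\zeta)$, we have $\sq\cF=1$, and
$(f,B)=(1,z)$ is a solution.  But $X_0$ multiplies $1/(1-az)$ by $1/a$,
so it is unbounded.  The argument in \cite[\S5]{ACDR} writes $X_0$ as a
contraction plus an operator of finite rank, and the difficulty is that
the latter need not be continuous.

\section{Boundary interpolation on the unit disk}\label{S:boundary}

Since our hypotheses are weaker than those of \cite{ACDR}, the Main
Theorem is available for all of the data considered there.  As an
illustration we recover \cite[Theorem~3.7]{ACDR}.  With (iii) removed,
the full circle needs no separate treatment.  Let $\sigma$ denote
Lebesgue measure on $\partial\bD$, with total mass one.

\begin{theorem}
  Suppose that $\Delta\subseteq\partial\bD$ is a Borel set with
  $\sigma(\Delta)>0$, and that $b,c$ are measurable functions on
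  $\Delta$ with $c\ne0$ a.e.  For measurable $\varphi,\psi$ whose
  products with $b$ and $c$ lie in $L^2(\Delta)$, put
  \[
    L(\varphi,\psi)=\lim_{r\uparrow1}\int_\Delta\int_\Delta
    \frac{c(u)\overline{c(v)}-b(u)\overline{b(v)}}{1-r^2u\bar v}\,
    \varphi(u)\overline{\psi(v)}\,d\sigma(u)\,d\sigma(v).
  \]
  Then $\sq L=\kappa$ if and only if $b/c$ agrees a.e.\ on $\Delta$
  with the boundary values of a function in $\bS_\kappa$.
\end{theorem}

\begin{proof}
  Let $A$ be multiplication by $u$ on the span $\cV$ of the functions
  $u^jb$ and $u^jc$, $j\ge0$.  The functionals
  $g\mapsto\int_\Delta g\varphi\,d\sigma$, with $\varphi$ as in the
  statement, form an admissible subspace by Bessel's inequality.
  Expanding $(1-r^2u\bar v)^{-1}$ in a geometric series gives $L=\cF$.
  The Taylor series of $f$ and $B$ converge in $L^2$, so \eqref{eq:nud}
  says that $\int_\Delta(fc-Bb)\varphi\,d\sigma=0$ for all such
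  $\varphi$.  The choice
  $\varphi=\overline{(fc-Bb)}/(1+|b|+|c|)^2$ shows that this is
  equivalent to $fc=Bb$ a.e.\ on~$\Delta$.

  Apply the Main Theorem and cancel common zeros of $f$ and $B$.  It
  follows that $\sq L$ is the least $\kappa$ for which $b/c$ agrees on
  $\Delta$ with a function in $\bS_\kappa$, and is infinite if there is
  none.  At most one $\kappa$ has this property.  Indeed, if
  $f_1/B_1=f_2/B_2$ a.e.\ on $\Delta$, then the bounded holomorphic
  function $f_1B_2-f_2B_1$ vanishes on a boundary set of positive
  measure, hence identically.
\end{proof}

\section{Proof of the main result}\label{S:proof}

We regard $H^2$ as a subspace of $L^2(\sigma)$, with orthogonal
projection $P_+$.  For $\varphi\in H^\infty$, multiplication by
$\varphi$ on $H^2$ is denoted by $M_\varphi$, so that
$M_\varphi^*h=P_+(\bar\varphi h)$.  We put $S=M_z$.  These operators
act on $H^2\oplus H^2$ componentwise.  Besides the spectral theorem,
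the Riesz representation theorem, and Montel's theorem, we use three
textbook facts (see, for example, \cite{GMR}).
\begin{enumerate}
\item[(a)] A nonzero $q\in H^2$ factors as $q=Bq_0$, with $B$ inner and
  $q_0\in H^2$ outer.  If $|q|\ge1$ a.e.\ on $\partial\bD$, then
  $1/q_0\in H^\infty$, because $\log|q_0|$ is the Poisson integral of
  $\log|q|$.
\item[(b)] For an inner function $B$, the bounded functions are dense
  in $\eH(B)=H^2\ominus BH^2$, because its reproducing kernels are
  bounded.  This space has finite dimension $n$ if and only if $B$ is a
  Blaschke product of degree~$n$.
\item[(c)] A closed subspace of $H^2\oplus H^2$ that is invariant under
  $S^*$ is invariant under every $M_\varphi^*$, $\varphi\in H^\infty$.
  To see this, approximate $\varphi$ boundedly and a.e.\ by its Fej\'er
  means.
\end{enumerate}

\begin{proof}[Proof of the Main Theorem]
Give $H^2\oplus H^2$, in addition to its usual inner product, the form
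\[
  [(h,k),(h_1,k_1)]=\ip{h}{h_1}-\ip{k}{k_1}.
\]
For $x'\in\cD$ define $w_{x'}=(h_{x'},k_{x'})$ by
\[
  h_{x'}(z)=\sum_{j=0}^\infty\overline{(A^jc,x')}\,z^j,\qquad
  k_{x'}(z)=\sum_{j=0}^\infty\overline{(A^jb,x')}\,z^j .
\]
The map $x'\mapsto w_{x'}$ is conjugate linear.  Let $\eG$ be the
closure of its range.  Since $S^*w_{x'}=w_{A'x'}$, the subspace $\eG$
is invariant under $S^*$.  We have $\cF(x',y')=[w_{y'},w_{x'}]$, and a
negative definite Gram matrix remains so under small changes of the
vectors.  Hence $\sq\cF$ is the number of negative squares of
$[\cdot,\cdot]$ on~$\eG$.  Equation \eqref{eq:nud} becomes
\begin{equation}\label{eq:orth}
  \ip{f}{h}=\ip{B}{k},\qquad (h,k)\in\eG .
\end{equation}

(1) Assume that $\sq\cF\le\kappa$.  Let $\Gamma$ be the bounded
selfadjoint operator on $\eG$ with $\ip{\Gamma v}{w}=[v,w]$.  Its
spectral subspace $\eN$ for $(-\infty,0)$ is negative, so
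$\dim\eN\le\kappa$.  The form $[\cdot,\cdot]$ is nonnegative on
$\eP=\eG\ominus\eN$.  For $0<\eps<1$ define, on all of $H^2\oplus H^2$,
\[
  [v,w]_\eps=[v,w]+\eps\ip{v}{w}.
\]
We call two vectors $\eps$-orthogonal if this form vanishes on them.
The subspaces $\eN$ and $\eP$ are $\eps$-orthogonal, since they reduce
$\Gamma$.  On $\eP$ we have $\eps\|w\|^2\le[w,w]_\eps\le2\|w\|^2$, so
$\eP$ is a Hilbert space in the new form.  As $\eN$ has finite
dimension, it is still negative in the new form for all sufficiently
small $\eps$.  Fix such an $\eps$ until Step~4.
\smallskip

\noindent Step 1: {\it There is a vector $m\in H^2\oplus H^2$ with}
\begin{equation}\label{eq:m}
  S^*m\in\eG,\qquad [m,w]_\eps=0\ \text{ for all } w\in\eG,\qquad
  [m,m]_\eps=-1 .
\end{equation}

The vectors $v=(0,\lambda)+Sn$, with $\lambda\in\bC$ and $n\in\eN$,
form a space of dimension $1+\dim\eN$.  So one of them is nonzero and
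$\eps$-orthogonal to $\eN$.  It satisfies
\[
  [v,v]_\eps=-(1-\eps)|\lambda|^2+[n,n]_\eps<0 .
\]
By the Riesz theorem there is $w\in\eP$ such that $m=v-w$ is
$\eps$-orthogonal to $\eP$.  Both $v$ and $w$ are $\eps$-orthogonal to
$\eN$, so $m$ is $\eps$-orthogonal to $\eG$.  Moreover,
$S^*m=n-S^*w\in\eG$ and $[m,m]_\eps=[v,v]_\eps-[w,w]_\eps<0$.  A
positive multiple of $m$ satisfies \eqref{eq:m}.
\smallskip

\noindent Step 2: {\it There are $f\in\bS_0$ and an inner function $B$
such that $(f,B)$ is $\eps$-orthogonal to $\eG$.}

Write $m=(p,q)$.  By \eqref{eq:m},
$[S^jm,m]_\eps=[m,S^{*j}m]_\eps=0$ for $j\ge1$.  Thus the real
integrable function $(1+\eps)|p|^2-(1-\eps)|q|^2$ has no nonzero
Fourier coefficient other than its mean, which is $-1$.  It therefore
equals $-1$ a.e., and in particular
\begin{equation}\label{eq:mod}
  |q|^2\ge 1+|p|^2\qquad\text{a.e.\ on }\partial\bD .
\end{equation}
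Factor $q=Bq_0$ as in (a), and put $\varphi=1/q_0\in H^\infty$ and
$f=\varphi p$.  Then $f\in H^2$ and $|f|\le1$ a.e.\ by \eqref{eq:mod},
so $f\in\bS_0$.  Since $(f,B)=M_\varphi m$, fact (c) gives
\[
  [(f,B),w]_\eps=[m,M_\varphi^*w]_\eps=0,\qquad w\in\eG .
\]

\noindent Step 3: {\it This function $B$ is a Blaschke product of
degree at most $\kappa$.}

Let $\psi$ be a bounded function in $\eH(B)$.  By \eqref{eq:m} and (c),
the vector
\[
  v_\psi=M_\psi^*S^*m
  =\big(P_+(\bar z\bar\psi p),\;P_+(\bar z\bar\psi q)\big)
\]
belongs to $\eG$.  The relation $\psi\perp BH^2$ means that the bounded
function $\bar z\bar\psi B$ lies in $H^2$.  Hence
$\bar z\bar\psi q=(\bar z\bar\psi B)q_0\in H^2$, and the second $P_+$
can be omitted.  The first does not increase the norm, so by
\eqref{eq:mod},
\[
  [v_\psi,v_\psi]\le\|\psi p\|^2-\|\psi q\|^2\le-\|\psi\|^2 .
\]
The conjugate linear map $\psi\mapsto v_\psi$ is therefore injective,
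and its range is a negative subspace of $\eG$.  So the bounded
functions in $\eH(B)$ form a space of dimension at most $\kappa$, and
the claim follows from (b).
\smallskip

\noindent Step 4: {\it Passage to the limit.}

For each small $\eps$ we now have $f_\eps\in\bS_0$ and a Blaschke
product $B_\eps$ of degree at most $\kappa$ with
\begin{equation}\label{eq:approx}
  (1+\eps)\ip{f_\eps}{h}=(1-\eps)\ip{B_\eps}{k},\qquad(h,k)\in\eG .
\end{equation}
Choose a sequence $\eps\to0$ along which $f_\eps$ converges locally
uniformly to some $f\in\bS_0$, the degree of $B_\eps$ is constant, and
the parameters $\gamma,a_j$ of $B_\eps$ in \eqref{eq:blaschke} converge
in $\overline{\bD}$.  A factor whose zero tends to a point
$a\in\partial\bD$ converges locally uniformly to the constant $-a$.
Hence $B_\eps$ converges locally uniformly to a Blaschke product $B$ of
some degree $\kappa'\le\kappa$.  Both sequences are bounded in $H^2$,
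so they also converge weakly, and \eqref{eq:approx} yields
\eqref{eq:orth}.  Because $\eG$ is invariant under $S^*$, multiplying
$f$ and $B$ by $z^{\kappa-\kappa'}$ preserves \eqref{eq:orth}.  This
proves (1).
\smallskip

(2) Let $(f,B)$ be as in the theorem.  Applying \eqref{eq:orth} to
$S^{*j}(h,k)$ for all $j\ge0$ gives
\begin{equation}\label{eq:toep}
  M_f^*h=M_B^*k,\qquad (h,k)\in\eG .
\end{equation}
The pairs $(h,k)\in\eG$ with $k\in BH^2$ form a subspace of codimension
at most $\kappa$ in $\eG$.  For such a pair,
$\|k\|=\|M_B^*k\|=\|M_f^*h\|\le\|h\|$.  This subspace therefore meets
every negative subspace only in zero, and so $\sq\cF\le\kappa$.
\end{proof}

The alternative form of the theorem in \cite[\S5]{ACDR} also identifies
solutions with liftings.  This needs no further existence argument.
Write $\tilde g(z)=\overline{g(\bar z)}$.  Consider pairs
$(\cE,\widetilde C)$, where $\cE$ is a closed $S$-invariant subspace of
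codimension $\kappa$ in $H^2$ and $\widetilde C\colon\cE\to H^2$ is a
contraction with $\widetilde CS|_\cE=S\widetilde C$.  By Beurling's
theorem and the fact that operators commuting with $S$ are
multiplications, these are exactly the pairs
\[
  \cE=\widetilde BH^2,\qquad \widetilde CM_{\widetilde B}=M_{\tilde f},
\]
with $f\in\bS_0$ and $B$ a Blaschke product of degree $\kappa$.  Here
$(f,B)$ is unique up to a common unimodular factor.  The lifting
condition of \cite{ACDR} is
$\widetilde C^*\tilde h_{x'}=P_\cE\tilde k_{x'}$ for all $x'\in\cD$.
It says that $M_{\tilde f}^*\tilde h_{x'}=M_{\widetilde B}^*\tilde
k_{x'}$, which is \eqref{eq:toep} with conjugated coefficients and is
thus equivalent to \eqref{eq:nud}.

\begin{thebibliography}{99}

\bibitem{AAK} V.~M. Adamyan, D.~Z. Arov, and M.~G. Kre{\u\i}n,
\emph{Analytic properties of the Schmidt pairs of a Hankel operator and
the generalized Schur-Takagi problem}, Mat. Sb. (N.S.)
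\textbf{86(128)} (1971), 34--75.

\bibitem{ACDR} D.~Alpay, T.~Constantinescu, A.~Dijksma, and J.~Rovnyak,
\emph{Notes on interpolation in the generalized Schur class. II.
Nudel$'$man's problem}, Trans. Amer. Math. Soc. \textbf{355} (2003),
813--836.  Our references follow the numbering of arXiv:math/0110191.

\bibitem{corr} Corrigendum to \cite{ACDR}, Trans. Amer. Math. Soc.
\textbf{371} (2019), 3743--3745.

\bibitem{ADR} D.~Alpay, A.~Dijksma, and J.~Rovnyak, \emph{On
Nudel$'$man's problem and indefinite interpolation in the generalized
Schur and Nevanlinna classes}, Complex Anal. Oper. Theory \textbf{14}
(2020), article 25.

\bibitem{AADM} R.~Arocena, T.~Ya. Azizov, A.~Dijksma, and S.~A.~M.
Marcantognini, \emph{On commutant lifting with finite defect. II},
J. Funct. Anal. \textbf{144} (1997), 105--116.

\bibitem{BF} J.~A. Ball and Q.~Fang, \emph{Nevanlinna-Pick
interpolation via graph spaces and Kre{\u\i}n-space geometry: a
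survey}, Oper. Theory Adv. Appl., vol. 222, Birkh\"auser, 2012.

\bibitem{BH} J.~A. Ball and J.~W. Helton, \emph{A Beurling-Lax theorem
for the Lie group $U(m,n)$ which contains most classical interpolation
theory}, J. Operator Theory \textbf{9} (1983), 107--142.

\bibitem{DD} V.~Derkach and H.~Dym, \emph{Bitangential interpolation in
generalized Schur classes}, arXiv:0901.1171.

\bibitem{GMR} S.~R. Garcia, J.~Mashreghi, and W.~T. Ross,
\emph{Introduction to model spaces and their operators}, Cambridge
University Press, 2016.

\bibitem{H} H.~Helson, \emph{Lectures on invariant subspaces}, Academic
Press, 1964.

\bibitem{KL} M.~G. Kre{\u\i}n and H.~Langer, \emph{\"Uber die
verallgemeinerten Resolventen und die charakteristische Funktion eines
isometrischen Operators im Raume $\Pi_\kappa$}, Colloq. Math. Soc.
J\'anos Bolyai, vol.~5, North-Holland, 1972, pp.~353--399.

\bibitem{N} A.~A. Nudel$'$man, \emph{On a new problem of moment type},
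Dokl. Akad. Nauk SSSR \textbf{233} (1977), 792--795.

\bibitem{RR} M.~Rosenblum and J.~Rovnyak, \emph{Hardy classes and
operator theory}, Oxford University Press, 1985.

\bibitem{TV} S.~Treil and A.~Volberg, \emph{A fixed point approach to
Nehari's problem and its applications}, Oper. Theory Adv. Appl.,
vol.~71, Birkh\"auser, 1994, pp.~165--186.

\end{thebibliography}

\end{document}
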